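\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\klc}{$(k,\ell)$-\textsc{Center}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\hi}{\mathsf{hi}}

\title{Optimal parameterized approximation of\\ $(k,\ell)$-center clustering for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For constant $k$, the Euclidean $k$-center problem can be approximated within $1+\eps$ in linear time in any dimension. We study its analogue for curves, the $(k,\ell)$-center problem: cover $n$ polygonal curves of complexity $m$ in $\R^d$ by $k$ Fr\'echet balls of minimum radius whose centers have at most $\ell$ vertices. Driemel, Krivo\v{s}ija and Sohler obtained a near-linear time $(1+\eps)$-approximation for constant $k$ and $\ell$ when $d=1$. In the plane, the best factor known for any running time of the form $f(k,\ell)\cdot\mathrm{poly}(n,m)$ has been the factor $3$ of Buchin et al.

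We show that for the continuous Fr\'echet distance the threshold is exactly $2$ in every dimension $d\ge2$. We give a deterministic $(2+\eps)$-approximation that runs in time $f(k,\ell,\eps)\cdot nmd\log^2m$ and uses neither extra centers nor extra vertices. Conversely, every factor below $2$ is $\mathsf{W}[1]$-hard, already for planar curves of constant complexity and with either one of $k$ and $\ell$ fixed. In particular, the one-dimensional approximation scheme has no extension to the plane unless $\mathsf{FPT}=\mathsf{W}[1]$.
\end{abstract}

\section{Introduction}

Center-based clustering replaces a large data set by a few representatives. Since the number $k$ of representatives is usually small and the data set is large, one looks for algorithms whose running time may grow quickly with $k$ but is close to linear in the input. For points in Euclidean space such algorithms can be arbitrarily accurate. B\u{a}doiu, Har-Peled and Indyk~\cite{bhi} approximate $k$-\textsc{Center} within $1+\eps$ in time $f(k,\eps)\cdot nd$.

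This paper asks how accurate they can be when the data are trajectories. We compare curves by the continuous Fr\'echet distance $d_F$~\cite{ag}. An instance of the \klc{} problem is a set $\mathcal G$ of $n$ polygonal curves in $\R^d$ with at most $m$ vertices each. A solution consists of $k$ curves $c_1,\dots,c_k$ with at most $\ell$ vertices each, placed anywhere in $\R^d$. Its cost is
\[
\max_{\tau\in\mathcal G}\ \min_{1\le i\le k} d_F(\tau,c_i),
\]
and $\opt$ denotes the minimum cost. The bound $\ell$ keeps the centers from reproducing the noise in the data, so it too is meant to be small.

The problem is due to Driemel, Krivo\v{s}ija and Sohler~\cite{dks}, who gave a near-linear time $(1+\eps)$-approximation for $d=1$ and constant $k$ and $\ell$. Buchin et al.~\cite{source} took up the case $d\ge2$. By combining Gonzalez' algorithm~\cite{gonzalez} with curve simplification they obtained the factor $3$ in the plane and $6$ in general. They also proved that factors below $2.25$ are $\mathsf{NP}$-hard when $\ell$ is part of the input. That bound does not apply to small $k$ and $\ell$, and later work gave reasons to expect an approximation scheme there. Buchin, Driemel and Struijs~\cite{bds} found a near-linear time scheme for the \emph{discrete} Fr\'echet distance in fixed dimension. For the continuous distance, the median objective has schemes that are near-linear in $n$~\cite{bdr,ch}. For the center objective with $k=1$ there is a scheme with running time $n^{O(\ell)}m^{O(\ell^2)}$ by Cheng and Huang~\cite{ch}, and an exact algorithm for $\ell=2$ by Bhattacharya, Rasheed and Roy~\cite{brr}. For general $k$ and $\ell$ and $d\ge2$, we know of no earlier algorithm with a factor below $3$ in time $f(k,\ell)\cdot\mathrm{poly}(n,m)$, and of no lower bound for such algorithms.

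\paragraph{Our results.}
We close this gap from both sides. Theorem~\ref{thm:alg} gives a $(2+\eps)$-approximation that is near-linear in the input size for constant $k$, $\ell$ and $\eps$, even when the dimension is unbounded. Theorem~\ref{thm:hard} excludes every factor below $2$ in the plane. The threshold therefore jumps from $1$ to $2$ between $d=1$ and $d=2$, and stays there. The lower bound also separates the continuous from the discrete Fr\'echet distance. Tables~\ref{tab:hard} and~\ref{tab:alg} compare the results with earlier work.

Our function of $k$, $\ell$ and $\eps$ is far too large for practical use. For $\eps<1/4$, however, a superpolynomial dependence on $\ell$ is necessary by the hardness result of~\cite{source}. We leave open whether the factor $2$ itself can be attained.

\begin{table}[t]
\centering
\caption{Hardness of approximation in the plane for the continuous Fr\'echet distance.}
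\label{tab:hard}
\begin{tabular}{|l|l|l|l|}
\hline
Factors & Restriction & Hardness & \\
\hline
below $2.25$ & $k=1$, $\ell$ part of the input & $\mathsf{NP}$-hard & \cite{source}\\
below $2$ & $\ell=18$, $m\le36$ & $\mathsf{W}[1]$-hard in $k$ & Theorem~\ref{thm:hard}\\
below $2$ & $k=6$, $m\le36$ & $\mathsf{W}[1]$-hard in $\ell$ & Theorem~\ref{thm:hard}\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\caption{Algorithms for the continuous Fr\'echet distance with constant $k$, $\ell$ and $\eps$. Logarithmic factors are omitted.}
\label{tab:alg}
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Time & Factor & \\
\hline
$d=1$ & $nm$ & $1+\eps$ & \cite{dks}\\
$d=2$ & $nm+m^3$ & $3$ & \cite{source}\\
fixed $d$ & $nm+m^3$ & $6$ & \cite{source}\\
fixed $d$, $k=1$ & $n^{O(\ell)}m^{O(\ell^2)}$ & $1+\eps$ & \cite{ch}\\
any $d$ & $nmd$ & $2+\eps$ & Theorem~\ref{thm:alg}\\
\hline
\end{tabular}
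\end{table}

The ideas come first and the proofs afterwards. Sections~\ref{sec:sketchalg} and~\ref{sec:sketchhard} sketch the algorithm and the reduction and state the two theorems. Section~\ref{sec:hard} proves the lower bound. Sections~\ref{sec:outline} and~\ref{sec:probe} treat a single cluster, and Section~\ref{sec:search} assembles the algorithm.

\section{Preliminaries}

The \emph{complexity} of a polygonal curve is its number of vertices. A \emph{matching} of two curves is a pair of continuous monotone traversals of them over a common time interval, in which either traversal may pause. Points visited at the same time are \emph{matched}. The Fr\'echet distance is the minimum, over all matchings, of the largest Euclidean distance $|p-q|$ between matched points. It satisfies the triangle inequality. For two segments it is attained at the endpoints. For curves of complexities $m$ and $\ell$ it can be compared with a given value in $O(m\ell d)$ time~\cite{ag}. We work on a real RAM with square roots and assume $m\ge2$.

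Let $S$ be a directed segment or line, and let $v,v'$ be points on a curve $\tau$ with $v$ not after $v'$. The pair $(v,v')$ \emph{fits $S$ at radius $R$} if there are points $p,p'$ on $S$, with $p$ not after $p'$, such that $|v-p|\le R$ and $|v'-p'|\le R$. The following criterion is standard (see~\cite{ag}).

\begin{lemma}\label{lem:pairs}
In time linear in the size of $\tau$ one can find a pair that does not fit $S$ at radius $R$, or decide that all pairs fit. If all pairs fit, $S$ is a segment, and the endpoints of $\tau$ are within distance $R$ of the respective endpoints of $S$, then $d_F(\tau,S)\le R$.
\end{lemma}
\begin{proof}
Assign to each vertex of $\tau$ in turn the first point of $S$ within distance $R$ that does not precede the previously assigned point. If this fails, then the current vertex, paired with itself or with the vertex that last advanced the assignment, does not fit. Otherwise linear interpolation extends the assignment monotonically to all of $\tau$. Under the endpoint condition the assignment starts at the beginning of $S$, and the rest of $S$ can be matched to the last vertex.
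\end{proof}

If a pair does not fit, then either one of its points alone is too far from $S$, or their projections to $S$ are in reverse order. We may therefore always take such a pair to satisfy
\begin{equation}\label{eq:back}
\langle v'-v,u\rangle\le0,\qquad\text{where $u$ is the direction of $S$.}
\end{equation}

A \emph{$t$-approximate $\ell$-simplification} of $\tau$ is a curve of complexity at most $\ell$ whose distance to $\tau$ is at most $t$ times the minimum possible. We use three known results. Their running times are stated for fixed $d$ and grow linearly with $d$.
\begin{enumerate}
\item[(S1)] A $4$-approximate $\ell$-simplification can be computed in $O(m^3\log m)$ time~\cite{source}.
\item[(S2)] Given $\xi>0$, one can compute in $O(m\log m)$ time a curve within distance $\xi$ of $\tau$ that has at most $\ell$ vertices whenever $\ell\ge2$ and some curve of complexity at most $\ell$ is within distance $\xi/8$ of $\tau$. This is the greedy algorithm of Agarwal et al.~\cite{ahmw} combined with their Theorem~4.1.
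\item[(S3)] If a $t$-approximate $\ell$-simplification can be computed in time $T$, then \klc{} can be approximated within $t+2$ in time $O(kn\ell m\log(\ell+m)+kT)$~\cite{source}.
\end{enumerate}

\section{Sketch of the Algorithm}\label{sec:sketchalg}

The outer loop follows B\u{a}doiu, Har-Peled and Indyk~\cite{bhi}; see Abbasi et al.~\cite{abbasi} for a general framework. We keep $k$ candidate centers. While some input curve is uncovered, we guess its optimal cluster and use the curve to improve the candidate of that cluster. The task is to bound the number of improvements by a function of $\ell$ and $\eps$.

Suppose that $\opt=1$, and consider an optimal center that follows a long horizontal line, first at height $1$ and later at height $-1$. An uncovered curve may tell us only that the step lies to the left or to the right of our current guess. No bounded number of such answers locates the step. We therefore do not locate it. We enclose the unknown vertices in an interval, called a \emph{zone}, and let the candidate run halfway between the heights at the two ends of the zone. This moves it by at most $1$, which accounts for the factor $2$.

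A curve that is still farther than $2+\eps$ from the candidate tells us much more. It points to a place where the optimal center moves sideways or backwards by $\Omega(\eps)$ both earlier and later in the zone. We split the zone there. The total movement of this kind in a zone is $O(\ell)$, however long the zone is, so the number of splits is bounded.

Two further ingredients are needed. We choose each zone to be much shorter than an adjacent straight piece of the center, so that a single vertex represents the zone and the bound $\ell$ is respected. We also make all guesses inside a subspace of bounded dimension, which grows when an input point shows that a direction is missing. Enlarging a subspace by far points is an idea from projective clustering~\cite{hv}.

\begin{theorem}\label{thm:alg}
Let $0<\eps<1$. For $n$ polygonal curves of complexity at most $m$ in $\R^d$, a $(2+\eps)$-approximation to the \klc{} problem under the continuous Fr\'echet distance can be computed deterministically in time
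\[
(2k)^{k\,(2\ell/\eps)^{O(1)}}\cdot nmd\log^2m .
\]
\end{theorem}

\section{Sketch of the Hardness Reduction}\label{sec:sketchhard}

To beat the factor $2$, an algorithm has to locate the steps that we chose to ignore. We let the position of a step encode a vertex of a graph. An input curve with a bump of height $2$ can be covered with radius $1$ only by a center that has height $1$ at the bump. A bump therefore asks whether the step lies to its right, and a bump of height $-2$ asks whether it lies to its left.

A curve with several bumps acts as a disjunction. Each bump tests a step of a different center, and the curve is covered as soon as one of these centers passes its test. That center must also pass the bumps meant for the others, so its height there has to be fixed in advance. We achieve this by storing each value three times. The disjunctions then express the \textsc{Clique} problem.

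The gap between $1$ and $2$ arises as in Megiddo's reduction for covering by cubes~\cite{megiddo}, and excluding pairs of values by inequalities resembles Chan's reduction for Klee's measure problem~\cite{chan}. The additional requirement here is that the centers have few vertices.

\begin{theorem}\label{thm:hard}
Consider the \klc{} problem under the continuous Fr\'echet distance for planar curves of complexity at most $36$. Approximating it within any factor smaller than $2$ is
\begin{enumerate}
\item[(i)] $\mathsf{W}[1]$-hard with parameter $k$, even if $\ell=18$, and
\item[(ii)] $\mathsf{W}[1]$-hard with parameter $\ell$, even if $k=6$.
\end{enumerate}
Under the Exponential Time Hypothesis it cannot be done in time $f(k)\,n^{o(k)}$ in case~(i), or in time $f(\ell)\,n^{o(\ell)}$ in case~(ii), for any computable $f$. All of this holds even if the algorithm may output centers of unbounded complexity.
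\end{theorem}

\section{Hardness of Approximation in 2D}\label{sec:hard}

\subsection{The Reduction}

For a real vector $z$, let $\Gamma(z)$ be the graph of the function that equals $z_i$ on $[10i-4,10i+4]$ and is linear between consecutive intervals, traversed from left to right. Its complexity is twice the number of maximal runs of equal entries of $z$. Matching points with equal first coordinates gives
\begin{equation}\label{eq:sup}
d_F(\Gamma(z),\Gamma(z'))\le\|z-z'\|_\infty .
\end{equation}
Two vectors \emph{conflict} if in some coordinate $i$ one equals $2$ and the other equals $-2$. The point $(10i,-2)$ of the second curve is then at distance at least $4$ from every point of the first. Hence no curve is at Fr\'echet distance less than $2$ from both.

Let $G$ be a graph on $\{1,\dots,N\}$ in which we seek a clique of size $h$, and write $h=qg$ with positive integers $q$ and $g$. Take variables $x_1,\dots,x_{2h}$ with values in $\{1,\dots,N\}$. For $i\le h<j$, call a pair $(a,b)$ \emph{forbidden} for $(i,j)$ if $j=i+h$ and $a\ne b$, or if $j\ne i+h$ and $ab$ is not an edge of $G$. An assignment that avoids all forbidden pairs exists exactly when $G$ has a clique of size $h$.

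Each variable $x_i$ has three \emph{registers} $\lo_i,\md_i,\hi_i$. A register is a block of $N+1$ consecutive coordinates, numbered $0,\dots,N$. Split the variables into $2q$ groups of $g$ consecutive ones. For each group and each of the three types we create an \emph{owner}, who owns the registers of that type in that group. There are $k=6q$ owners. Our vectors begin with one \emph{selector} coordinate per owner. The registers follow, sorted by type and then by $i$.

A \emph{literal} prescribes a sign for one register coordinate. We use these clauses:
\begin{enumerate}
\item[(C1)] $\md_i(0)^+$ and $\md_i(N)^-$, as two separate clauses, for all $i$;
\item[(C2)] $\lo_i(a)^-\vee\md_i(a)^+$ for all $i$ and $a$;
\item[(C3)] $\md_i(a)^-\vee\hi_i(a)^+$ for all $i$ and $a$;
\item[(C4)] $\lo_i(a)^+\vee\hi_i(a-1)^-\vee\lo_j(b)^+\vee\hi_j(b-1)^-$ whenever $(a,b)$ is forbidden for $(i,j)$.
\end{enumerate}
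The literals of a clause have distinct owners.

The vector of a clause has entry $2$ or $-2$ at each literal, according to its sign, and $0$ at the other register coordinates. It has $0$ at the selectors of the owners of its literals and $-2$ at the other selectors. In addition, each owner has an \emph{anchor} vector, with $2$ at its own selector, $-2$ at the other selectors, and $0$ on all registers.

The instance consists of the curves $\Gamma(z)$ for all clause and anchor vectors, with $k=6q$ and $\ell=4g+14$. There are $O(h^2N^2)$ curves. Every vector has at most nine runs on the selectors and nine on the registers, so $m\le36$.

\subsection{The Proof}

\begin{lemma}\label{lem:yes}
If $G$ has a clique of size $h$, then the instance has a solution of cost at most $1$.
\end{lemma}
\begin{proof}
Fix an assignment that avoids the forbidden pairs. For each owner we define a vector with entries $\pm1$. It is positive at the owner's selector and negative at the other selectors. On a register of $x_i$ that it owns, it is positive at the coordinates $a<x_i$ and negative at the coordinates $a\ge x_i$. On every other register it is constant, with the following sign.
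\[
\begin{array}{l|ccc}
 & \text{register }\lo & \text{register }\md & \text{register }\hi\\\hline
\text{owner of type }\lo & + & + & -\\
\text{owner of type }\md & - & + & +\\
\text{owner of type }\hi & + & - & -
\end{array}
\]
The vector has at most $3$ runs on the selectors, $2g$ on its own registers, and $4$ elsewhere. Its curve therefore has at most $\ell$ vertices.

By~\eqref{eq:sup} it suffices to find, for each input vector, an owner whose vector has the same sign at all its nonzero entries. For an anchor, take its owner. Every clause has a literal that is true in the vector of its own owner. For (C1)--(C3) this is immediate, and the literals of (C4) say $x_i>a$, $x_i<a$, $x_j>b$ and $x_j<b$. That owner agrees with the clause on the selectors. By the table it also agrees with the other literals of the clause.
\end{proof}

\begin{lemma}\label{lem:no}
If $k$ curves of any complexity cover the instance with radius less than $2$, then $G$ has a clique of size $h$.
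\end{lemma}
\begin{proof}
The centers partition the vectors into $k$ classes without conflicts. The $k$ anchors conflict pairwise, so each owner has its own class. For each class, choose a sign vector that agrees with all nonzero entries of its members. Give each register the signs that it has in the class of its owner.

A clause conflicts with the anchor of every owner who owns none of its literals. So it lies in the class of the owner of one of its literals, and that literal is true. Thus all clauses are satisfied.

Let $x_i$ be the first coordinate at which $\md_i$ is negative. By (C1) it exists and lies in $\{1,\dots,N\}$. By (C2), $\lo_i(x_i)$ is negative, and by (C3), $\hi_i(x_i-1)$ is positive. If $(x_i,x_j)$ were forbidden for $(i,j)$, all four literals of the corresponding clause (C4) would be false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By the two lemmas, an approximation within a factor below $2$ decides whether $G$ has a clique of size $h$. The choice $g=1$ gives $k=6h$ and $\ell=18$. The choice $q=1$ gives $k=6$ and $\ell=4h+14$. \textsc{Clique} is $\mathsf{W}[1]$-hard with parameter $h$, and under the Exponential Time Hypothesis it has no $f(h)N^{o(h)}$ time algorithm~\cite{chkx}.
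\end{proof}

\section{Outlines of a Center Curve}\label{sec:outline}

In this section and the next we fix an unknown curve $c$ and a known curve $\sigma$, both of complexity at most $\ell$, with $d_F(c,\sigma)\le K=19$. A \emph{member} is an input curve $\tau$ with $d_F(\tau,c)\le1$. Let $0<\delta\le1/10$, and set
\[
\rho=1+6\delta,\qquad C=8K\ell,\qquad M=C+6,\qquad H=16KM/\delta .
\]
The notation $O(\delta)$ hides absolute constants only. To \emph{guess} an object means to branch over a list that contains a correct choice.

\subsection{Projecting the Center}

Let $V$ be a known affine subspace containing $\sigma$, and let $\pi$ be the orthogonal projection onto $V$. Let $\gamma$ be the projection of $c$, parameterized by arc length. Its vertices are the images of the vertices of $c$, and we identify them with their parameters. We have $d_F(\gamma,\sigma)\le K$.

For each member $\tau$ fix a matching with $c$ of distance at most $1$. It induces a matching with $\gamma$, and if $v\in\tau$ is matched to $p\in\gamma$, then
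\begin{equation}\label{eq:proj}
|\pi v-p|\le1 .
\end{equation}
The algorithm does not know these matchings. We call $v$ \emph{revealing} if it is matched to some $p\in\gamma$ with $|v-p|>1+\delta$.

\begin{lemma}\label{lem:reveal}
Starting from the affine hull of $\sigma$, the subspace $V$ can be enlarged by a revealing point at most $O(\ell/\delta^2)$ times.
\end{lemma}
\begin{proof}
The sum of the squared distances from the vertices of $c$ to $V$ is at most $\ell K^2$. Let $v$ be matched to $q\in c$, with $|v-\pi q|>1+\delta$. Write $v_\perp=v-\pi v$ and $q_\perp=q-\pi q$. Then
\[
2\delta<|v-\pi q|^2-|v-q|^2=|v_\perp|^2-|v_\perp-q_\perp|^2\le2\langle v_\perp,q_\perp\rangle .
\]
Since $|v_\perp|\le K+1$, the component of $q_\perp$ in the direction of $v_\perp$ exceeds $\delta/(K+1)$. The same holds for a vertex of the edge containing $q$. Adding $v$ to $V$ therefore reduces the sum by more than $\delta^2/(K+1)^2$.
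\end{proof}

Cut $\gamma$ at parameters matched to the vertices of $\sigma$. We call the resulting parameter intervals \emph{lanes}. On a lane, $\gamma$ is within Fr\'echet distance $K$ of an edge of $\sigma$, which we may assume has positive length. The unit direction $u$ of this edge is the \emph{axis} of the lane. Write $x(p)=\langle p,u\rangle$ and $y(p)=p-x(p)u$. For $s\le t$ in the lane, the \emph{drift}
\[
\dr(s,t)=\int_s^t\Bigl(|y(\gamma'(w))|+\max\{0,-x(\gamma'(w))\}\Bigr)\,dw
\]
measures the total sideways and backward movement.

On a straight piece of the lane each of the two terms contributes at most $2K$. Hence the lane has drift at most $4K\ell$. Since $1=|\gamma'|\le|x(\gamma')|+|y(\gamma')|$, the quantity $|\gamma'-u|\le|y(\gamma')|+1-x(\gamma')$ is at most twice the integrand. It follows that
\begin{equation}\label{eq:lane}
|\gamma(t)-\gamma(s)-(t-s)u|\le2\dr(s,t)\le C .
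\end{equation}
In particular, a straight piece of length $\lambda$ in the lane has a unit direction $e$ with
\begin{equation}\label{eq:dir}
|e-u|\le8K/\lambda .
\end{equation}

\subsection{Pins and Zones}

An \emph{estimate} of a point of $\gamma$ is a point of $V$ within distance $\delta$ of it. If the point lies in a known ball of radius $R\ge1$, we can guess an estimate from a grid with $O(R\sqrt{\dim V}/\delta)^{\dim V}$ points.

\begin{definition}
An \emph{outline} of $\gamma$ is an increasing sequence of disjoint \emph{blocks} of two kinds. A \emph{pin} is a single parameter, for which we store an estimate of the point. A \emph{zone} is an interval $[\alpha,\beta]$ in a lane, for which we store the axis, estimates $a$ and $b$ of $\gamma(\alpha)$ and $\gamma(\beta)$, and a \emph{free side}, left or right. We require the following.
\begin{enumerate}
\item[(O1)] Every vertex lies in a block, and every block contains a vertex.
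\item[(O2)] For each zone, the interval $(\alpha-H,\beta+H)$ lies in its lane and meets no other block. There is no vertex in $[\alpha,\alpha+H)$ or in $(\beta-H,\beta]$.
\item[(O3)] For each zone, the adjacent open interval of length $(\beta-\alpha)/\delta$ on its free side lies in its lane and meets no block.
\end{enumerate}
\end{definition}

The parameters themselves are not stored. By (O1) there are at most $\ell$ blocks, and $\gamma$ is straight on each \emph{link}, by which we mean the interval between two consecutive blocks. By (O2) the first and last blocks are pins. Moreover, a link next to a zone has length at least $H$, and $\gamma$ continues straight for a length $H$ into the zone. Zones have length at least $2H$.

\begin{lemma}\label{lem:local}
Let $[\alpha,\beta]$ be an interval in a lane. Given the axis and estimates $a,b$ of $\gamma(\alpha),\gamma(\beta)$, we can guess blocks inside $(\alpha,\beta)$ that satisfy (O1) for the vertices in $(\alpha,\beta)$, and satisfy (O2) and (O3) with $[\alpha,\beta]$ in place of the lane. The number of choices is $2^{\mathrm{poly}(\ell,\dim V,\log(1/\delta))}$.
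\end{lemma}
\begin{proof}
Put $L=x(b-a)$, $\eta=\delta/(10\ell)$ and $L_0=H/\eta^{\ell+1}$. By~\eqref{eq:lane}, $L$ differs from $\beta-\alpha$ by at most $C+1$. If $L\le L_0$, all vertices in the interval lie within distance $2L_0$ of $a$, and we make each of them a pin.

Now let $L>L_0$. The vertices in $(\alpha,\beta)$ cut the interval into fewer than $\ell$ \emph{gaps}. Starting from $\alpha$, move right across gaps of length at most $2H$ as far as possible, and pin the vertices reached. Let $\alpha_1$ be the parameter where we stop. Do the same from $\beta$, stopping at $\beta_1$. Then $\beta_1-\alpha_1>L/2$, and the first and last gaps of $[\alpha_1,\beta_1]$ are longer than $2H$.

For some $i\in\{1,\dots,\ell\}$, no gap has its length in $(\eta^{i+1}L,\eta^iL]$. Put $h=\eta^{i+1}L\ge H$. Every gap is \emph{short}, of length at most $h$, or \emph{long}, of length more than $h/\eta$. Divide $\alpha_1$, $\beta_1$ and the vertices between them into maximal groups connected by short gaps. Since $\ell h<L/2$, there are at least two groups, so every group borders a long gap.

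For each group that contains a vertex of $(\alpha_1,\beta_1)$ we form a zone. If the group contains $\alpha_1$, the zone starts at $\alpha_1+H$. Otherwise it starts at the last parameter $\alpha+jh$, with $j$ an integer, that lies at least $h$ before the group. Likewise, it ends at $\beta_1-H$ if the group contains $\beta_1$, and otherwise at the first parameter $\alpha+jh$ that lies at least $h$ after the group.

A zone has length at most $(\ell+4)h$. The zones take at most $2h$ from each end of a long gap, so the part that remains has length at least
\[
h/\eta-4h\ge(\ell+4)h/\delta\ge H .
\]
Choose the free side to face a long gap. Then (O1)--(O3) hold.

By~\eqref{eq:lane}, every point that needs an estimate lies within distance $2L_0$ of $a$, of $b$, or of $a+jhu$ for an integer $0\le j\le2\eta^{-\ell-1}$. We guess $i$, the number and kinds of the blocks, the free sides, the integers $j$, and the estimates.
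\end{proof}

We obtain an \emph{initial outline} as follows. The endpoints of the lanes are within distance $K$ of the vertices of $\sigma$, so we guess estimates for them. We also guess which of them coincide and which are vertices, and we pin the latter. Then we apply Lemma~\ref{lem:local} to every lane. If $\sigma$ is a single point, we simply pin all vertices.

A parameter $w$ in a zone $[\alpha,\beta]$ is \emph{central} if $\dr(\alpha,w)\ge\delta$ and $\dr(w,\beta)\ge\delta$. Given an estimate of $\gamma(w)$, we can \emph{split} the zone. We remove it, guess whether $w$ is a vertex and pin it if so, and apply Lemma~\ref{lem:local} to $[\alpha,w]$ and to $[w,\beta]$. The new blocks lie inside the old zone, so the result is again an outline.

\begin{lemma}\label{lem:splits}
An outline can be split at central parameters at most $4K\ell^2/\delta$ times in succession.
\end{lemma}
\begin{proof}
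Charge each vertex the drift of its zone, or $0$ if it is pinned. The total charge is at most $4K\ell^2$. A split lowers the charge of every vertex in the zone by at least $\delta$, and the zone contains a vertex.
\end{proof}

\subsection{The Candidate Center}

The two \emph{tracks} of a zone are the lines through $a$ and through $b$ with direction $u$. Put
\[
\Delta=y(b-a)/2,\qquad a^*=a+\Delta,\qquad b^*=b-\Delta .
\]
The segment $a^*b^*$, which runs midway between the tracks, is the \emph{spine} of the zone. The zone is \emph{narrow} if $|\Delta|\le\rho$.

Let $\hat c$ be the polygonal curve that visits, in order, the estimate of every pin and the points $a^*,b^*$ of every zone. Its edges are the spines and one edge for each link. The \emph{candidate} $\bar c$ is obtained from $\hat c$ by deleting, for each zone, the end of the spine on the free side. It has one vertex per block, so its complexity is at most $\ell$.

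\begin{lemma}\label{lem:delete}
If all zones are narrow, then $d_F(\hat c,\bar c)=O(\delta)$.
\end{lemma}
\begin{proof}
Consider a zone of length $\lambda$ whose free side is the right one; the other case is symmetric. By (O3) and~\eqref{eq:dir}, the next link has length at least $\lambda/\delta$, and its direction is within $8K\delta/\lambda$ of $u$. The corresponding edge of $\hat c$ has its endpoints within $\rho+\delta\le2$ of those of the link. Its direction $e^*$ therefore satisfies $|e^*-u|=O(\delta/\lambda)$. The spine has a length $\lambda^*\le2\lambda$, so $a^*=b^*-\lambda^*u$ is within $O(\delta)$ of $b^*-\lambda^*e^*$. This point lies on the backward extension of the edge.

Each edge of $\bar c$ replaces a path of $\hat c$ formed by the edge of one link and at most two spines whose free sides face that link. By the above, the path and the new edge are both within Fr\'echet distance $O(\delta)$ of the same extension of the link's edge.
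\end{proof}

\section{Learning from an Uncovered Curve}\label{sec:probe}

We show that a member far from the candidate lets us enlarge $V$ or split a zone. Since the matching is unknown, we first need to locate the part of a member that belongs to a long interval of $\gamma$.

\begin{lemma}\label{lem:cross}
Let $s_1-s_0\ge2M$, and let $e$ be a unit vector parallel to $V$ with
\[
\langle\gamma(t)-\gamma(s),e\rangle\ge t-s-C\qquad\text{for }s_0\le s\le t\le s_1 .
\]
Suppose we know $e$ and numbers $x_0,x_1$ with $|x_i-\langle\gamma(s_i),e\rangle|\le1$. For a member $\tau$ we can list, in $O(md)$ time, at most $\ell$ disjoint subcurves. One of them, the \emph{true crossing}, is matched to an interval that starts in $[s_0,s_0+M)$ and ends in $(s_1-M,s_1]$.
\end{lemma}
\begin{proof}
Call $\langle p,e\rangle$ the height of a point $p$. By~\eqref{eq:proj}, matched points differ in height by at most $1$. List the subcurves of $\tau$ that start at height $x_0+2$, end at height $x_1-2$, and otherwise stay strictly between these heights. The two heights differ by more than $2$. So during each listed subcurve, $\gamma$ passes from strictly below their average to strictly above it. Each edge of $\gamma$ does so at most once, which bounds the length of the list.

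The part of $\tau$ matched to $[s_0,s_1]$ starts at height at most $x_0+2$ and ends at height at least $x_1-2$. It therefore contains a listed subcurve. The start of that subcurve is matched to a parameter $s$ with $\langle\gamma(s)-\gamma(s_0),e\rangle\le4$, and so $s-s_0\le C+4<M$. The end is symmetric.
\end{proof}

By~\eqref{eq:lane} the lemma applies to every zone, with $e=u$.

It also applies around every link that is adjacent to a zone. Let $\Lambda\ge H$ be the length of the link, and let $J$ be the link extended by $3M$ into each adjacent zone. The curve $\gamma$ is straight on $J$. Let $\tilde\gamma$ be the affine function that sends the two ends of the link to their stored estimates. Then $|\tilde\gamma-\gamma|\le2\delta$ on $J$. The line $\mathcal L$ through the two estimates is known, and its direction $\tilde e$ is within $4\delta/\Lambda$ of the direction of the link. This gives the hypothesis of Lemma~\ref{lem:cross} for $J$ and $\tilde e$. For $x_0$ and $x_1$ we use the heights of the estimates, moved outwards by $3M$ wherever the link was extended.

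Given a member $\tau$, we select the following $O(\ell^2)$ points on it and call them \emph{probes}.
\begin{enumerate}
\item[(P1)] A vertex farthest from $V$.
\item[(P2)] For each link adjacent to a zone, a point farthest from $\mathcal L$ on each subcurve listed for $J$.
\item[(P3)] For each zone that is not narrow, a point equidistant from the two tracks on each subcurve listed for the zone, if there is one.
\item[(P4)] For each narrow zone, a pair that satisfies~\eqref{eq:back} and does not fit the line of the spine at radius $2\rho$, on each subcurve listed for the zone, if there is one.
\end{enumerate}
By Lemmas~\ref{lem:pairs} and~\ref{lem:cross}, the probes can be found in $O(md(\ell+\dim V))$ time.

\begin{lemma}\label{lem:central}
Suppose the true crossing of a zone yields probes in (P3) or (P4), and they are not revealing. Then one of them, $v$, satisfies $|\pi v-\gamma(w)|\le M$ for a central parameter $w$ of the zone.
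\end{lemma}
\begin{proof}
Let $(v,v')$ be the probes, with $v=v'$ in case (P3). This pair fits neither track at radius $\rho$. In case (P3), $v$ has distance at least $|\Delta|>\rho$ from both tracks. In case (P4), the line of the spine is a translate of either track by at most $\rho$.

Let $s\le s'$ be the parameters in the zone $[\alpha,\beta]$ matched to $v$ and $v'$. By~\eqref{eq:back}, \eqref{eq:proj} and~\eqref{eq:lane},
\begin{equation}\label{eq:span}
s'-s\le C+2 .
\end{equation}
Suppose that $\dr(\alpha,s')<2\delta$. Then $\gamma(s)$ and $\gamma(s')$ are within $3\delta$ of the track through $a$, and $x(\gamma(s'))>x(\gamma(s))-2\delta$. So they are within $5\delta$ of two points in the correct order on that track. Since the probes are not revealing, $(v,v')$ would fit the track at radius $1+6\delta=\rho$. Hence $\dr(\alpha,s')\ge2\delta$. The same argument with the track through $b$ gives $\dr(s,\beta)\ge2\delta$.

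Let $w$ be the first parameter in $[s,s']$ with $\dr(\alpha,w)\ge\delta$. If $w=s$, then $\dr(w,\beta)\ge2\delta$. Otherwise $\dr(\alpha,w)=\delta$ and $\dr(w,\beta)\ge\dr(\alpha,s')-\delta\ge\delta$. Thus $w$ is central, and $|\pi v-\gamma(w)|\le1+(C+2)\le M$.
\end{proof}

The next lemma shows that moving the center sideways and projecting it to $V$ together cost no more than the move alone.

\begin{lemma}\label{lem:shift}
Consider a link adjacent to a zone, and suppose that its probes are not revealing. Let $v$ be matched to $\gamma(s)$, where $s\in J$ is at least $M$ away from both ends of $J$. If $z$ is parallel to $V$, $|z|\le\rho$ and $|\langle z,\tilde e\rangle|\le4\delta$, then
\[
|v-(\gamma(s)+z)|\le2+O(\delta).
\]
\end{lemma}
\begin{proof}
The point $v$ lies on the true crossing of $J$. The probe of that crossing is within $1+\delta$ of $\gamma(J)$, and thus within $1+3\delta$ of $\mathcal L$. By the choice of the probe, $\dist(v,\mathcal L)\le1+3\delta$.

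Write $\pi v-\tilde\gamma(s)=\xi\tilde e+\omega$ with $\omega$ orthogonal to $\tilde e$. By~\eqref{eq:proj}, $\xi^2+|\omega|^2\le(1+2\delta)^2$. Since $z$ is parallel to $V$,
\begin{align*}
|v-\tilde\gamma(s)-z|^2
&=\xi^2+\dist(v,\mathcal L)^2-2\langle\xi\tilde e+\omega,z\rangle+|z|^2\\
&\le\xi^2+2|\omega|+2+O(\delta)\\
&\le\xi^2+|\omega|^2+3+O(\delta)\ \le\ 4+O(\delta).
\end{align*}
The claim follows because $|\tilde\gamma(s)-\gamma(s)|\le2\delta$.
\end{proof}

The vectors $\pm\Delta$ of a narrow zone next to the link satisfy the conditions on $z$. Indeed, they are orthogonal to $u$, and $|u-\tilde e|\le2\delta$ by (O2) and~\eqref{eq:dir}. Convex combinations of these vectors and $0$ satisfy the conditions as well.

\begin{lemma}\label{lem:main}
For every outline and every member $\tau$, at least one of the following holds.
\begin{enumerate}
\item[(i)] Some probe is revealing.
\item[(ii)] Some probe $v$ satisfies $|\pi v-\gamma(w)|\le M$ for a central parameter $w$ of a zone.
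\item[(iii)] $d_F(\tau,\bar c)\le2+A\delta$, where $A$ is an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) and (ii) fail. By Lemma~\ref{lem:central}, no true crossing of a zone yields a probe. By (P1), all of $\tau$ is within $1+\delta$ of $V$. Together with~\eqref{eq:proj}, this shows that matched points of $\tau$ and $\gamma$ have distance at most $\sqrt{1+(1+\delta)^2}\le3/2$.

\medskip\noindent\emph{All zones are narrow.}
For a zone $[\alpha,\beta]$, (O2) and~\eqref{eq:dir} give
\begin{equation}\label{eq:margin}
|\gamma(s)-a-(s-\alpha)u|\le2\delta\qquad\text{for }\alpha\le s\le\alpha+2M,
\end{equation}
and the symmetric bound near $\beta$. Suppose the zone is not narrow, so that its tracks are more than $2\rho$ apart. The projection to $V$ of the start of the true crossing is within $1+2\delta$ of the track through $a$. Both tracks lie in $V$, so the start is closer to this track than to the other. Similarly, the end is closer to the track through $b$. Some point in between is equidistant from both, so the crossing yields a probe, a contradiction.

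By Lemma~\ref{lem:delete} it now suffices to show $d_F(\tau,\hat c)\le2+O(\delta)$. Cut $\tau$ into the parts matched to the links and to the zones. We compare each part with the corresponding edge of $\hat c$. (If $\gamma$ is a single point, the bound $3/2$ already proves the claim.)

\medskip\noindent\emph{Links.}
Parameterize the edge of $\hat c$ linearly over the link. Its point at parameter $s$ is within $\delta$ of $\gamma(s)+z(s)$, where $z$ is affine in $s$, equals $0$ at a pin, and equals $\pm\Delta$ at a zone. We match this point to the points of $\tau$ matched to $\gamma(s)$.

Between two pins, $z=0$ and the distance is at most $3/2+\delta$. Any other link has length at least $H$. If $s$ is within $M$ of a pinned end, then $|z(s)|\le\rho M/H\le\delta$, and the distance is at most $3/2+2\delta$. For all other $s$, Lemma~\ref{lem:shift} bounds it by $2+O(\delta)$.

\medskip\noindent\emph{Zones.}
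Let $\tau'$ be the part matched to a zone $[\alpha,\beta]$. Lemma~\ref{lem:shift} for the preceding link applies to all $s\in[\alpha,\alpha+2M]$, with $z=\Delta$. By~\eqref{eq:margin}, a point matched to such an $s$ is within a radius $R=2+O(\delta)$ of $a^*+(s-\alpha)u$, which lies on the spine. We take $R\ge2\rho$. The symmetric statement holds near $\beta$. Hence the endpoints of $\tau'$ are within $R$ of those of the spine. Also, a pair fits the spine at radius $R$ if both its points are matched into $[\alpha,\alpha+2M]$, or both into $[\beta-2M,\beta]$.

Suppose some pair on $\tau'$ does not fit the spine at radius $R$. We may assume~\eqref{eq:back}, so as in~\eqref{eq:span} its matched parameters differ by at most $C+2\le M$. By the previous paragraph both parameters lie in $[\alpha+M,\beta-M]$. The pair therefore lies on the true crossing. By~\eqref{eq:proj} and~\eqref{eq:lane}, both its points have $x$-coordinates between $x(a)$ and $x(b)$. Extending the spine to a line does not help such a pair, since a point beyond an end of the spine can be replaced by that end. So the true crossing yields a probe in (P4), a contradiction. By Lemma~\ref{lem:pairs}, $\tau'$ is within Fr\'echet distance $R$ of the spine.
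\end{proof}

\section{The Clustering Algorithm}\label{sec:search}

\subsection{Computing an Initial Solution}

The curves $\sigma$ come from a constant-factor approximation, as in~\cite{bds}. The $6$-approximation of~\cite{source} would serve, but it takes time cubic in $m$. We give up a constant factor to avoid this.

\begin{lemma}\label{lem:init}
An $18$-approximation to the \klc{} problem, and its cost, can be computed in time $\mathrm{poly}(k,\ell)\cdot nmd\log^2m$.
\end{lemma}
\begin{proof}
By (S3) it suffices to compute a $16$-approximate $\ell$-simplification of a curve $\tau$. Let $\xi^*$ be the optimal error. If $\ell=1$, any vertex of $\tau$ has error at most $2\xi^*$. So let $\ell\ge2$.

We first compute a crude simplification recursively. Split $\tau$ at its middle vertex, simplify both halves, join the two results, and reduce the joined curve to $\ell$ vertices with (S1). Every subcurve of $\tau$ has optimal error at most $\xi^*$. So if the halves are simplified with error at most $\xi$, the result has error at most $\xi+4(\xi+\xi^*)$. The recursion has depth at most $\lceil\log_2m\rceil$ and takes time $\mathrm{poly}(\ell)\cdot md$. We compute the final error $U$ by~\cite{ag}. It satisfies $\xi^*\le U\le5m^3\xi^*$.

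If $U=0$ we are done. Otherwise run (S2) with $\xi=8U/2^j$ for $0\le j\le\log_2(5m^3)$, and keep the result for the smallest $\xi$ that gives at most $\ell$ vertices. One of these values lies in $[8\xi^*,16\xi^*]$, and it succeeds.
\end{proof}

\subsection{The Search}

\begin{lemma}\label{lem:decide}
Given $r>0$ and a solution of cost at most $18r$, one can in time
\[
(2k)^{k(\ell/\delta)^{O(1)}}\cdot nmd
\]
either compute a solution of cost at most $(2+A\delta)r$, or conclude that $\opt>r$.
\end{lemma}
\begin{proof}
Scale the input so that $r=1$. We describe the search under the assumption that $\opt\le1$. Fix optimal centers $c_1,\dots,c_k$. By repeating centers if necessary, we may assume that each has a member. Each $c_i$ is then within distance $K=19$ of a center $\sigma_i$ of the given solution. We guess the curves $\sigma_i$, let $V_i$ be the affine hull of $\sigma_i$, and guess an initial outline for each $i$. Then we repeat the following step.

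Compute the candidates $\bar c_1,\dots,\bar c_k$. If every input curve is within $2+A\delta$ of a candidate, return them. Otherwise take a curve $\tau$ that is not, guess an index $i$ such that $\tau$ is a member of $c_i$, and compute its probes for the $i$-th outline. Case (iii) of Lemma~\ref{lem:main} fails, so case (i) or (ii) holds. Guess which one, and guess the probe $v$.
\begin{itemize}
\item In case (i), add $v$ to $V_i$, discard the $i$-th outline, and guess a new initial outline.
\item In case (ii), guess the zone and an estimate of $\gamma(w)$ near $\pi v$, and split the zone.
\end{itemize}

Consider a branch on which all guesses are correct. By Lemma~\ref{lem:reveal} each subspace is enlarged $O(\ell/\delta^2)$ times, so its dimension stays in $O(\ell/\delta^2)$. By Lemma~\ref{lem:splits} each initial outline is split $O(\ell^2/\delta)$ times. The branch therefore returns a solution after $O(k\ell^3/\delta^3)$ steps.

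We abandon any branch that exceeds these bounds, has an outline with more than $\ell$ blocks, or on which a subroutine is undefined or exceeds its stated output size. Every returned solution has been checked, so wrong guesses do no harm. If no branch returns a solution, then $\opt>1$.

The root has $k^k2^{k(\ell/\delta)^{O(1)}}$ children, and by Lemma~\ref{lem:local} every other node has at most $k\,2^{(\ell/\delta)^{O(1)}}$. Testing the candidates and finding the probes takes $O(k\ell nmd+md\ell/\delta^2)$ time per node. Generating a node takes $\mathrm{poly}(k,\ell,1/\delta)\cdot d$ time, using orthonormal bases of the subspaces. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $r_0$ be the cost of the solution from Lemma~\ref{lem:init}. If $r_0=0$, that solution is optimal. Otherwise apply Lemma~\ref{lem:decide} with $r=(1+\delta)^jr_0/18$ for $j=0,1,\dots$ until it returns a solution. Since $r_0/18\le\opt\le r_0$, this happens after $O(1/\delta)$ calls and for some $r\le(1+\delta)\opt$. The cost is at most $(2+A\delta)(1+\delta)\opt$. Choosing $\delta$ to be a small enough constant multiple of $\eps$ completes the proof.
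\end{proof}

\end{document}
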